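\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{An Oka Principle in Bivariant $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebras of regular, holomorphic and smooth functions on a smooth complex affine variety are equivalent in bivariant $K$-theory. The same holds for the holomorphic and smooth functions on a strictly pseudoconvex domain. It follows that Connes' entire cyclic cohomology of each of these algebras is the singular homology of the underlying manifold. We finish with a Stein manifold of infinite topological type for which the bivariant statement fails.
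\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homology theories of algebras are usually computed by cutting an algebra into contractible pieces along ideals. This works for smooth functions, because they can be cut off. It does not work for regular or holomorphic functions, and their homology is known only for theories which have a comparison theorem of their own. For topological $K$-theory there is Grauert's Oka principle \cite{Gra}. For periodic cyclic homology there are the holomorphic and algebraic de Rham theorems \cite{Gr2}. For Bott-inverted semi-topological $K$-theory there is the work surveyed in \cite{FW}.

Entire cyclic cohomology \cite{Co2} has had no such theorem. Connes computed it for $\C[z,z^{-1}]$ in \cite[IV.7]{Co3}. Khalkhali \cite{Kh} showed that it agrees with periodic cyclic cohomology for Banach algebras of finite Hochschild dimension. Puschnigg \cite{Pu1} and Meyer \cite{Me} proved excision, which settles the case of smooth functions on a compact manifold. Puschnigg \cite{Pu2} also treated holomorphic functions on an annulus in the related local theory. As far as we know, the computation for a general smooth affine variety or strictly pseudoconvex domain has remained open. The same is true in the bivariant $K$-theories of Cuntz \cite{Cu1,CT,CMR}, where the known examples include the Weyl algebra \cite{Cu2} and smooth functions on compact manifolds (see \cite{DaMu} for recent work). Grauert's theorem does not help here, since no universal coefficient theorem was available for algebras of holomorphic functions.

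In this article we solve both problems. Let $E$ be any homotopy invariant, excisive and stable theory, in the sense of Definition \ref{defn:theory}. Our main results, Theorems \ref{thm:affine} and \ref{thm:spc}, say that $E$ inverts the inclusions
\[
\C[X]\subset \Oc(X)\subset C^\infty(X)\qquad\text{and}\qquad \Oc(\Omega)\subset C^\infty(\Omega).
\]
Here $X$ is any smooth affine variety, and $\Omega$ is any relatively compact strictly pseudoconvex domain with $C^2$ boundary in a Stein manifold. The entire cyclic cohomology is deduced in Corollary \ref{cor:entire}. Unlike Grauert's theorem, the statement fails for $\C\setminus\mathbb N$ (Proposition \ref{prop:counter}). We do not treat singular varieties or weakly pseudoconvex domains.

The inverse comes from the Koszul complex of $z-w$, where $z$ is a holomorphic variable and $w$ is a Lipschitz parameter. Integrating the class of this complex against $f(z)$ gives the identity. We show that $f(z)$ can be replaced by $f(c(w))$, where $c$ deforms the manifold into a compact set. The latter expression makes sense for smooth $f$.

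Several ingredients are classical. The use of this Koszul complex is due to Taylor \cite{Ta}. It expresses that passing from polynomials to holomorphic functions on a pseudoconvex domain is a localization, or homotopy epimorphism. Pairing a Koszul class with a Dirac operator is Atiyah's method for Bott periodicity \cite{At}. Lemma \ref{lem:congruent} is a bivariant relative of the usual arguments for derived invariance, as in \cite{Ke}. The weight $x_0$ below is familiar from integral formulas \cite{BA}, and the appendix uses the Hilbert scale method of Mityagin and Khenkin \cite{MK} and of Zakharyuta.

\begin{notation}
We use these conventions throughout.
\begin{itemize}
\item An \emph{algebra} is a complete convex bornological algebra over $\C$, possibly without unit. Homomorphisms are bounded.
\item Fr\'echet spaces carry the bornology of their bounded sets. A coordinate ring $\C[X]$ carries the fine bornology, so that every linear map out of it is bounded.
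\item $\otimes$ is the completed bornological tensor product. If $V$ is fine, $V\otimes W$ is the algebraic tensor product. If $V$ is nuclear Fr\'echet and $W$ is Fr\'echet, it is the completed projective tensor product \cite[II, \S3]{Gr1}. Thus $\Oc(X)\otimes W=\Oc(X,W)$.
\item $\cL^p$ is the Schatten ideal and $K_0$ is algebraic $K_0$.
\item For $w\in\C^n$ we put $\jw=(1+|w|^2)^{1/2}$.
\item For a tuple $g$ in a commutative unital ring, $(g)$ is the ideal it generates.
\end{itemize}
\end{notation}

\section{Background Material}

\subsection{Homology theories}

An extension of algebras is \emph{semi-split} if it has a bounded linear section. A \emph{smooth homotopy} is a homomorphism $R\to R'\otimes C^\infty[0,1]$.

\begin{defn}\label{defn:theory}
A \emph{homology theory} is a functor $E$ from algebras to a triangulated category with the following properties.
\begin{enumerate}
\item Smoothly homotopic homomorphisms induce the same morphism.
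\item A semi-split extension $0\to J\to R\to R/J\to0$ gives an exact triangle
\[E(J)\to E(R)\to E(R/J)\xrightarrow{\ \partial\ }E(J)[1],\]
and $\partial$ is natural for morphisms of extensions.
\item $E$ inverts the corner embeddings $R\to M_m(R)$ and $R\to R\otimes\cL^p$ for $1\le p<\infty$.
\end{enumerate}
A homomorphism inverted by $E$ is an \emph{$E$-equivalence}.
\end{defn}

The following are known to be homology theories.
\begin{itemize}
\item The Schatten-stable bivariant $K$-theory $kk^{\cL}$ of Cuntz and Thom \cite{CT}, in its bornological form \cite[Chapters 6 and 7]{CMR}.
\item The analytic cyclic complex $HA$, with values in the homotopy category of $\mathbb Z/2$-graded bornological complexes \cite[Chapter 5]{Me}. Its bounded dual computes entire cyclic cohomology $HE^*$.
\item The periodic cyclic complex $HP$, with values in the homotopy category of pro-complexes \cite[Chapter 4]{Me}.
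\end{itemize}
Stability for $p>1$ follows from the case $p=1$ and the first two axioms, by the argument of \cite[\S7]{Cu1}. From now on we fix a homology theory $E$.

\subsection{Multiplication by $K$-theory classes}\label{ss:mult}

Let $D$ be a unital algebra and $Q=eD^m$ a finitely generated projective module. A homomorphism $\varphi:R\to\End_D(Q)\subset M_m(D)$ induces a morphism
\[\langle\varphi,Q\rangle:E(R)\to E(D).\]
By matrix stability and excision, it depends only on the isomorphism class of $(\varphi,Q)$ and is additive for direct sums. If a direct summand $Q'\subset Q$ is invariant under $R$, then
\begin{equation}\label{eqn:add}
\langle\varphi,Q\rangle=\langle\varphi,Q'\rangle+\langle\varphi,Q/Q'\rangle,
\end{equation}
because scaling the off-diagonal block by $t\in[0,1]$ is a smooth homotopy.

In particular, the homomorphisms $r\mapsto r\otimes e$ define a morphism $\xi:E(R)\to E(R\otimes D)$ for every $\xi\in K_0(D)$. By adjoining a unit and using split exactness we obtain
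\[\xi:E(R)\to E(R\otimes I)\]
for any algebra $I$ and any $\xi\in K_0(I)$. This construction is natural in $R$ and $I$ and respects exterior products. It commutes with the connecting maps of semi-split extensions in the variable $R$, since all homomorphisms in its definition give morphisms of extensions.

\section{Koszul classes and integration}

\subsection{Koszul classes}

\begin{defn}
A \emph{Koszul datum} $(B,I,g)$ consists of a commutative unital algebra $B$, an ideal $I\subset B$ and a tuple $g\in B^n$ such that $1\in I+(g)$. The ideal carries its own complete bornology, for which $I\to B$ and $B\times I\to I$ are bounded.
\end{defn}

Let $D=B\ltimes I$, so that $0\to I\to D\to B\to0$ is a split extension. Choose $x\in I$ with $1-x\in(g)$. Then $x-x^2\in\sum_j g_jI$. Each $g_j$ acts null-homotopically on the Koszul complex of $g$ over $D$, so $x\in I\subset D$ acts on it as an idempotent up to homotopy.

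Idempotents split in the homotopy category of bounded complexes of finitely generated projective $D$-modules \cite[Proposition 3.4]{BN}. Let $P$ be the image of $x$ in this category. The complex $P/IP$ is contractible, so we can define the \emph{Koszul class}
\[\beta=\sum_k(-1)^k[P_k]\in\ker\big(K_0(D)\to K_0(B)\big)=K_0(I).\]
It is independent of $x$, because another choice $x'$ satisfies
\[x-x'=x(1-x')-x'(1-x)\in\textstyle\sum_j g_jI.\]
Hence $\beta$ is natural for morphisms of Koszul data.

For a homomorphism $\gamma:R\to B$ we write $\gamma\cdot\beta$ for the composition
\[E(R)\xrightarrow{\ \beta\ }E(R\otimes I)\longrightarrow E(I),\]
where the second arrow is induced by $r\otimes a\mapsto\gamma(r)a$. It depends only on the smooth homotopy class of $\gamma$.

\begin{lem}\label{lem:congruent}
Let $\gamma_0,\gamma_1:R\to B$ be homomorphisms. Suppose that $\gamma_0-\gamma_1=\sum_jg_jh_j$ with bounded linear maps $h_j:R\to B$. Then $\gamma_0\cdot\beta=\gamma_1\cdot\beta$.
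\end{lem}

\begin{proof}
The morphism $E(I)\to E(D)$ is a split monomorphism, and it carries $\gamma_i\cdot\beta$ to $\sum_k(-1)^k\langle\gamma_i,P_k\rangle$. We show that these two sums agree.

Let $R'$ be the space of pairs $(r,\eta)$, where $r\in R$ and $\eta$ is a $D$-linear endomorphism of $P$ of degree one with
\[d\eta+\eta d=\gamma_0(r)-\gamma_1(r).\]
It is an algebra for the product $(r,\eta)(r',\eta')=(rr',\gamma_0(r)\eta'+\gamma_1(r')\eta)$.

Since $P$ is a homotopy summand of the Koszul complex, we can write $g_j=d\sigma_j+\sigma_jd$ on $P$. Then $r\mapsto(r,\sum_jh_j(r)\sigma_j)$ is a bounded linear section of $R'\to R$. The kernel of $R'\to R$ has zero multiplication, so it is contractible. Thus $R'\to R$ is an $E$-equivalence.

Let $Q$ be the cone of the identity of $P$, with $Q_k=P_k\oplus P_{k-1}$. Put
\[
d_Q=\begin{pmatrix}d&1\\0&-d\end{pmatrix},\qquad
\varphi(r,\eta)=\begin{pmatrix}\gamma_0(r)&\eta\\0&\gamma_1(r)\end{pmatrix}.
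\]
Then $\varphi$ is an action of $R'$ by chain maps. As $Q$ is contractible, its cycles $Z_k\subset Q_k$ are direct summands. They are invariant, and $d_Q$ gives equivariant isomorphisms $Q_k/Z_k\cong Z_{k-1}$. Applying \eqref{eqn:add} in two ways, we find on $E(R')$ that
\[
\langle\gamma_0,P_k\rangle+\langle\gamma_1,P_{k-1}\rangle=\langle\varphi,Q_k\rangle=\langle\varphi,Z_k\rangle+\langle\varphi,Z_{k-1}\rangle.
\]
The alternating sum of the right hand sides is zero.
\end{proof}

\subsection{Lipschitz coefficients}

Fix an integer $M\ge0$. For an open set $U\subset\C^n$, let $\cB(U)$ be the Banach algebra of locally Lipschitz functions $b$ on $U$ with
\[\sup_U\big(|b|+\jw^{-M}|\nabla b|\big)<\infty.\]
Here $|\nabla b|$ is the local Lipschitz constant. Let
\[\cI(U)=\{\jw^{-M-2}b\ \mid\ b\in\cB(\C^n),\ b=0\text{ outside }U\},\]
normed by the norm of $b$.

This is a Banach ideal in $\cB(\C^n)$ and also in $\cB(U)$. For the second claim, extend a product by zero. It is then continuous, and restriction to segments shows that it satisfies the required Lipschitz bound. Elements of $\cI(U)$ have gradient $O(\jw^{-2})$. They are therefore Lipschitz on $S^{2n}=\C^n\cup\{\infty\}$, and they vanish at $\infty$.

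The same definitions on $[0,1]\times U$, with the gradient taken in $(t,w)$, give algebras $\cB^\sharp(U)$ and $\cI^\sharp(U)$. The subscript $0$ denotes the functions vanishing at $t=0$ and $t=1$. Linear interpolation shows that
\begin{equation}\label{eqn:path}
0\to\cI^\sharp_0(U)\to\cI^\sharp(U)\xrightarrow{(\ev_0,\ev_1)}\cI(U)\times\cI(U)\to0
\end{equation}
is semi-split. We omit $U$ from the notation when $U=\C^n$.

Let $A$ be a commutative unital algebra, either fine or nuclear Fr\'echet, and let $z\in A^n$. In $A\otimes\cB$ put
\begin{equation}\label{eqn:gx}
g_j=\frac{z_j-w_j}{\jw},\qquad x_0=\frac{1+\sum_j\bar w_jz_j}{\jw^2}=1+\sum_j\frac{\bar w_j}{\jw}\,g_j.
\end{equation}
Since $\jw x_0\in A\otimes\cB$, we have $x_0^{M+2}\in A\otimes\cI$. Hence $(A\otimes\cB,A\otimes\cI,g)$ is a Koszul datum.

For $A=\C$ and $z=0$ we denote its class by $\beta_0\in K_0(\cI)$. The image of $\beta_0$ in the topological $K$-theory of $\C^n$ is the Bott generator. Indeed, by naturality it can be computed with continuous functions on the radial compactification of $\C^n$. Then $D=C(S^{2n})$, and $P$ is the Koszul complex on one hemisphere and acyclic on the other.

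\begin{lem}\label{lem:tau}
There are morphisms $\tau:E(R\otimes\cI)\to E(R)$, natural in the algebra $R$, such that
\begin{enumerate}
\item $\tau\circ\beta_0=\id$;
\item $\tau\circ E(\ev_0)=\tau\circ E(\ev_1)$ on $E(R\otimes\cI^\sharp)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=S^{2n}\times S^1\times S^1$. Its Dirac operator has index zero, so its phase extends to a unitary $F:H^+\to H^-$. A Lipschitz function $a$ has bounded commutator with the Dirac operator. Therefore $F^{-1}aF-a\in\cL^p(H^+)$ for $p>\dim Y$ \cite[Part I, \S6]{Co1}. This operator depends continuously on $a$, by the closed graph theorem.

We get two homomorphisms $\Lip(Y)\to\Lip(Y)\ltimes\cL^p$, sending $a$ to $(a,0)$ and to $(a,F^{-1}aF-a)$. Their difference defines
\[\ind:E(R\otimes\Lip(Y))\to E(R\otimes\cL^p)\cong E(R).\]
For $\xi\in K_0(\Lip(Y))$, naturality shows that $\ind\circ\,\xi$ is multiplication by the resulting class in $K_0(\cL^p)=\mathbb Z$. Up to a fixed sign, this is the index of the Dirac operator twisted by $\xi$.

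Let $S\subset C^\infty[0,1]$ be the ideal of functions vanishing at both endpoints. Let $b\in K_0(S\otimes S)$ be a Bott class and let $j:\cI\otimes S\to\cI^\sharp_0$ be the product map. Define $\tau$ as the composition
\begin{align*}
E(R\otimes\cI)&\xrightarrow{\ b\ }E(R\otimes\cI\otimes S\otimes S)\xrightarrow{\ j\ }E(R\otimes\cI^\sharp_0\otimes S)\\
&\longrightarrow E(R\otimes\Lip(Y))\xrightarrow{\ \ind\ }E(R).
\end{align*}
The product of $\beta_0$ and $b$ has index $\pm1$. Choosing the sign of $b$ gives (1).

For (2), we suppress the tensor factor $R\otimes S$. Let $(\partial_0,\partial_1)$ be the connecting map of \eqref{eqn:path}. Constant paths lift the diagonal, so $\partial_1=-\partial_0$. Exactness then gives
\[\partial_0\circ(E(\ev_0)-E(\ev_1))=0.\]
Let $\partial_S$ be the connecting map of the cone extension
\[0\to S\to\{f\in C^\infty[0,1]\mid f(1)=0\}\to\C\to0,\]
tensored with any algebra. It is a natural isomorphism, and $\partial_0=E(j)[1]\circ\partial_S$. Hence $E(j)\circ E(\ev_0\otimes S)=E(j)\circ E(\ev_1\otimes S)$. Since multiplication by $b$ is natural, (2) follows.
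\end{proof}

We also write $\tau$ for its composition with $E(R\otimes\cI(U))\to E(R\otimes\cI)$. Let $\alpha_0$ denote the homomorphism $f\mapsto f\otimes1$ on $A$.

\begin{lem}\label{lem:identity}
The class $\beta$ of $(A\otimes\cB,A\otimes\cI,g)$ satisfies $\tau\circ(\alpha_0\cdot\beta)=\id_{E(A)}$.
\end{lem}

\begin{proof}
Replace $z$ by $tz$ in \eqref{eqn:gx}. This gives a Koszul class in $K_0(A\otimes\cI\otimes C^\infty[0,1])$ whose endpoints are $1\otimes\beta_0$ and $\beta$. By homotopy invariance $\alpha_0\cdot\beta$ is multiplication by $\beta_0$, and Lemma \ref{lem:tau} applies.
\end{proof}

\subsection{A criterion for equivalence}

Let $X\subset\C^n$ be a locally closed complex submanifold. Assume that it contains a compact smooth submanifold with boundary $K$ whose inclusion is a homotopy equivalence. Suppose that we are given
\begin{itemize}
\item an open set $U\supset X$ and a smooth retraction $r:U\to X$;
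\item a smooth map $c:U\to X$ homotopic to $r$, whose components lie in $\cB(U)$ and whose image is relatively compact in $X$.
\end{itemize}
Let $A$ be $\Oc(X)$, or $\C[X]$ if $X$ is a closed subvariety, and let $z\in A^n$ be the coordinates. Define $\alpha_1:A\to A\otimes\cB(U)$ by $\alpha_1(f)=1\otimes(f\circ c)$.

\begin{prop}\label{prop:criterion}
The inclusion $\iota:A\to C^\infty(X)$ is an $E$-equivalence provided that
\begin{enumerate}
\item[(a)] $(A\otimes\cB,A\otimes\cI(U),g)$ is a Koszul datum;
\item[(b)] its class $\beta$ satisfies $\tau\circ(\alpha_0\cdot\beta)=\tau\circ(\alpha_1\cdot\beta)$.
\end{enumerate}
\end{prop}

By naturality $\beta$ is also the class of $(A\otimes\cB(U),A\otimes\cI(U),g)$, so (b) makes sense.

\begin{proof}
The formula for $\alpha_1$ defines a homomorphism $\tilde\alpha_1$ on all of $C^\infty(X)$. Put
\[q=\tau\circ(\tilde\alpha_1\cdot\beta):E(C^\infty(X))\to E(A).\]
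The class $\beta$ maps to the class of Lemma \ref{lem:identity}. That lemma and (b) give $q\circ E(\iota)=\id$.

The restriction $\kappa:C^\infty(X)\to C^\infty(K)$ is a smooth homotopy equivalence. So it remains to prove that $E(\kappa\iota)\circ q=E(\kappa)$. Let $\beta_K$ be the image of $\beta$ in $K_0(C^\infty(K)\otimes\cI(U))$. Naturality and Lemma \ref{lem:identity} give
\begin{equation}\label{eqn:two}
E(\kappa\iota)\circ q=\tau\circ(\tilde\alpha_1\cdot\beta_K),\qquad E(\kappa)=\tau\circ(\alpha_0\kappa\cdot\beta_K).
\end{equation}

Choose $\epsilon>0$ such that $U$ contains the closed $2\epsilon$-neighbourhood of $K$. Let $I_\epsilon\subset C^\infty(K)\otimes\cI(U)$ be the closed ideal of functions vanishing for $|z-w|\ge\epsilon$. It contains a smooth cut-off function $x$ which is $1$ near $z=w$. Dividing $1-x$ by $|z-w|^2$ shows that $1-x\in(g)$. Therefore $\beta_K$ comes from $K_0(I_\epsilon)$.

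On the set where $z\in K$ and $|z-w|\le2\epsilon$, the maps $(z,w)\mapsto c(w)$ and $(z,w)\mapsto z$ are smoothly homotopic in $X$. One first deforms $c$ to $r$, and then uses $r((1-t)w+tz)$. Hence the homomorphisms
\[C^\infty(X)\otimes I_\epsilon\to I_\epsilon,\qquad f\otimes a\mapsto f(c(w))\,a\quad\text{and}\quad f\otimes a\mapsto f(z)\,a\]
are smoothly homotopic. So the two morphisms in \eqref{eqn:two} agree.
\end{proof}

\section{Affine varieties}

Let $X\subset\C^n$ be a smooth closed subvariety. Let $p=(p_1,\dots,p_m)$ generate its ideal $\mathfrak p$. We call a locally Lipschitz function \emph{tempered} if it and its gradient are bounded by a constant times a power of $\jw$.

\begin{lem}\label{lem:retraction}
There are an open set $U=\{\jw^d|p(w)|<\epsilon\}$ and a holomorphic retraction $r:U\to X$ such that $|r(w)-w|\le1$ and
\[r(w)=w+u(w)p(w)\]
for a tempered matrix $u$.
\end{lem}

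\begin{proof}
Since $X$ is smooth, the homomorphism $\C[w]/\mathfrak p^2\to\C[X]$ has a multiplicative section. This gives a polynomial map $\nu(w)=w+L(w)p(w)$ with $p(\nu(w))=Q(w)p(w)$, where $Q$ is a matrix with entries in $\mathfrak p$. Choose $C$ and $d$ such that
\[|L(w)|\le C\jw^d,\qquad |Q(w)|\le C\jw^d|p(w)|.\]

Suppose that $\jw^d|p(w)|<2\epsilon$, and let $w_k$ be the $k$th iterate of $w$ under $\nu$. For small $\epsilon$, induction gives
\[|w_k-w|\le1,\qquad |Q(w_k)|\le\tfrac12,\qquad |p(w_k)|\le2^{-k}|p(w)|.\]
So $w_k$ converges to a point $r(w)=w+u(w)p(w)$ of $X$, where
\[u(w)=\sum_{k\ge0}L(w_k)Q(w_{k-1})\cdots Q(w_0).\]
This matrix is holomorphic and is $O(\jw^d)$.

The function $\jw^d|p|$ is tempered. Hence the domain of $u$ contains a ball of radius $C'\jw^{-d'}$ around each $w\in U$, for suitable positive constants $C'$ and $d'$. By the Cauchy estimates, $u$ is tempered on $U$.
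\end{proof}

\begin{lem}\label{lem:homotopy}
There is a smooth tempered map $[0,1]\times U\to X$, $(t,w)\mapsto c_t(w)$, such that $c_0=r$, $|c_t(w)|\le C\jw$ and $c_1(U)$ is bounded.
\end{lem}

\begin{proof}
By Hardt's theorem \cite[9.3.2]{BCR}, the norm on $X$ is semialgebraically trivial over a half-line. So there is a continuous semialgebraic homotopy $h_t:X\to X$ such that $h_0=\id$, $|h_t(y)|\le|y|$ and $h_1(X)$ is bounded.

Extend $h$ to a continuous semialgebraic map $\mathbb R\times\C^n\to\C^n$ \cite[2.6.9]{BCR}. For any $\delta>0$ and any integer $k$, Efroymson's theorem \cite[8.8.4]{BCR} gives a Nash map $h'$ with $|h'_t(y)-h_t(y)|<\delta\langle y\rangle^{-k}$. Its derivatives are continuous and semialgebraic, so they have polynomial growth.

The set $U$ contains a ball of radius $C'\langle y\rangle^{-d'}$ around each $y\in X$. For $\delta$ small and $k$ large we can therefore set
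\[c_t(w)=r\big(h'_t(y)+(1-t)(y-h'_0(y))\big),\qquad y=r(w).\]
This map has the stated properties.
\end{proof}

The next lemma says that membership in $(g)$ can be checked with unbounded coefficients.

\begin{lem}\label{lem:saturation}
Let $\cB'$ be $\cB$ or $\cB^\sharp(U)$, and let $\mathcal T$ be the algebra of tempered functions on the same space. Suppose that $F\in\C[X]\otimes\cB'$ lies in the ideal $(z-w)$ of $\C[X]\otimes_\C\mathcal T$. Then $F$ lies in the ideal $(g)$ of $\C[X]\otimes\cB'$.
\end{lem}

\begin{proof}
Write $F=\sum_j g_jF_j$, where the $F_j$ have tempered coefficients. For large $k$, each $x_0^kF_j$ has coefficients in $\cB'$. Now use $F=(1-x_0^k)F+\sum_jg_jx_0^kF_j$ and \eqref{eqn:gx}.
\end{proof}

We write $\equiv$ for congruence modulo the ideal $(z-w)$ of $\C[X]\otimes_\C\mathcal T$. We have $x_0\equiv1$ and $p(w)\equiv p(z)=0$. Over $U$, Lemma \ref{lem:retraction} then gives $r(w)\equiv w\equiv z$.

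\begin{thm}\label{thm:affine}
Let $X$ be a smooth complex affine variety. The inclusions $\C[X]\to\Oc(X)\to C^\infty(X)$ are $E$-equivalences for every homology theory $E$.
\end{thm}

\begin{proof}
Let $A$ be $\C[X]$ or $\Oc(X)$. We apply Proposition \ref{prop:criterion} with $c=c_1$, taking for $K$ the intersection of $X$ with a large closed ball.

Let $\chi$ be a Lipschitz function of $\jw^d|p(w)|$, with values in $[0,1]$, which is $1$ on $[0,\epsilon/2]$ and $0$ on $[\epsilon,\infty)$. On $[0,1]\times U$ define the $n$-tuple
\[
\zeta=x_0\,c_t(w)+(1-x_0)\big((1-t)z+t\,c_1(w)\big)+(1-t)\,x_0\,(z-r(w)).
\]
Then
\begin{equation}\label{eqn:zeta}
\zeta|_{t=0}=z,\qquad\zeta|_{t=1}=c_1(w),\qquad\zeta\equiv c_t(w).
\end{equation}
The coefficients of $x_0$ are $O(\jw^{-1})$, while $c_t$ and $r$ are $O(\jw)$. So $\zeta$ is a polynomial in $z$ whose coefficients are bounded and tempered. We choose $M$ so large that they lie in $\cB^\sharp(U)$ and that $\chi\in\cB$.

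\smallskip
\emph{Condition (a).} We have $\chi x_0^{M+2}\in A\otimes\cI(U)$ and
\[1-\chi=\sum_i\frac{(1-\chi)\overline{p_i(w)}}{|p(w)|^2}\,p_i(w)\equiv0.\]
Thus $1-\chi x_0^{M+2}\in(g)$ by Lemma \ref{lem:saturation}.

\smallskip
\emph{Condition (b).} Let $\tilde A$ be $\C[z]$ or $\Oc(\C^n)$, respectively, and let $J=\mathfrak p\tilde A$. Then $A=\tilde A/J$. There are bounded linear operators $T_0,\dots,T_m$ on $\tilde A$ with
\[F=T_0F+\sum_ip_iT_iF\quad(F\in\tilde A),\qquad T_0|_J=0.\]
For polynomials this is linear algebra, and for entire functions it is the division theorem of Djakov and Mityagin \cite{DjM}. In particular $0\to J\to\tilde A\to A\to0$ is semi-split.

Substitution defines a homomorphism
\[s:\tilde A\to A\otimes\cB^\sharp(U),\qquad s(F)=F(\zeta).\]
In the holomorphic case this is the entire functional calculus of a multiplicatively convex Fr\'echet algebra. By \eqref{eqn:zeta}, the endpoints of $s$ factor through $A$, where they equal $\alpha_0$ and $\alpha_1$.

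We have $p_i(\zeta)\equiv p_i(c_t(w))=0$. Lemma \ref{lem:saturation} gives $p_i(\zeta)=\sum_jg_jb_{ij}$ with $b_{ij}\in\C[X]\otimes\cB^\sharp(U)$. Since $p_i(\zeta)$ vanishes at $t=0$ and $t=1$, we may subtract from $b_{ij}$ the linear interpolation of its endpoint values. So we may assume that $b_{ij}$ vanishes at both endpoints. For $F\in J$ we then have
\begin{equation}\label{eqn:division}
s(F)=\sum_jg_j\sum_ib_{ij}\,s(T_iF).
\end{equation}

Write $I=A\otimes\cI(U)$, and define $I^\sharp$ and $I^\sharp_0$ likewise. The map $F\otimes a\mapsto s(F)a$ is a morphism of extensions
\[
\begin{array}{ccccc}
J\otimes I&\longrightarrow&\tilde A\otimes I&\longrightarrow&A\otimes I\\
\downarrow&&\downarrow&&\downarrow\\
I^\sharp_0&\longrightarrow&I^\sharp&\longrightarrow&I\times I.
\end{array}
\]
Let $\mu:E(J)\to E(I^\sharp_0)$ be multiplication by $\beta$ followed by the left vertical arrow.

We claim that $\mu=0$. The elements of $A\otimes\cB^\sharp(U)$ and of $I^\sharp$ with equal values at $t=0$ and $t=1$ form a Koszul datum $(B^{\rm per},I^{\rm per},g)$. Its class is the image of $\beta$ under the inclusion of constant paths. By \eqref{eqn:division}, Lemma \ref{lem:congruent} applies to the homomorphisms $s|_J$ and $0$ from $J$ to $B^{\rm per}$. So $\mu$ becomes zero in $E(I^{\rm per})$. The extension $0\to I^\sharp_0\to I^{\rm per}\to I\to0$ is split by constant paths, and the claim follows.

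Multiplication by $\beta$ commutes with connecting maps. Therefore
\[\partial\circ(\alpha_0\cdot\beta,\ \alpha_1\cdot\beta)=\mu[1]\circ\partial=0.\]
By exactness there is $\lambda:E(A)\to E(I^\sharp)$ with $E(\ev_i)\circ\lambda=\alpha_i\cdot\beta$ for $i=0,1$. Lemma \ref{lem:tau}(2) now gives (b).

Thus both $\C[X]\to C^\infty(X)$ and $\Oc(X)\to C^\infty(X)$ are $E$-equivalences, and hence so is $\C[X]\to\Oc(X)$.
\end{proof}

\section{Strictly pseudoconvex domains}

Let $\Omega\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. We first recall a support function.

\begin{lem}\label{lem:support}
There are a neighbourhood $V$ of $\overline\Omega$, a $C^2$ defining function $\rho$ for $\Omega$ on $V$, a constant $a>0$, and a function
\[H(w,z)=\sum_jH_j(w,z)(w_j-z_j)\]
on $V\times V$ with the following properties. The $H_j$ are $C^1$ and holomorphic in $z$, and
\begin{equation}\label{eqn:support}
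\re H(w,z)\ge\rho(w)-\rho(z)+a|z-w|^2.
\end{equation}
\end{lem}

\begin{proof}
The theorem of Forn\ae ss \cite{Fo} gives a holomorphic embedding $F$ of a pseudoconvex neighbourhood $V$ of $\overline\Omega$ into some $\C^m$, and a bounded strongly convex domain $G\subset\C^m$ with $C^2$ boundary. They satisfy $F^{-1}(G)=\Omega$, and $F$ is transverse to $\partial G$.

Take a defining function $\rho_G$ with positive definite real Hessian near $\overline G$. Put $\rho=\rho_G\circ F$ and
\[H(w,z)=2\sum_k\frac{\partial\rho_G}{\partial y_k}(F(w))\,\big(F_k(w)-F_k(z)\big).\]
After shrinking $V$, strong convexity gives \eqref{eqn:support}. Hefer's theorem applied to the $F_k$ gives the $H_j$.
\end{proof}

Let $\theta$ be a smooth function with values in $[0,1]$, equal to $1$ near $\partial\Omega$ and supported where $d\rho\ne0$. Define a $C^1$ vector field $v$ by
\[v_j=\frac{\theta\,\overline{\partial\rho/\partial w_j}}{2\sum_k|\partial\rho/\partial w_k|^2}.\]

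\begin{lem}\label{lem:Phi}
For small $\epsilon>0$, the formula
\[\Phi_t(w,z)=w-\epsilon\big((1-t)H(w,z)+t\big)v(w)\]
defines a map $[0,1]\times\overline\Omega\times\Omega\to\Omega$.
\end{lem}

\begin{proof}
Put $h=(1-t)H+t$. Taylor's formula gives
\[\rho(w-\epsilon hv)\le\rho(w)-\epsilon\theta\re h+C\epsilon^2\theta|h|^2.\]
We also have $|h|^2\le C(1-t)|z-w|^2+t$. For small $\epsilon$, \eqref{eqn:support} therefore yields
\[\rho(\Phi_t(w,z))\le\big(1-\epsilon\theta(1-t)\big)\rho(w)+\epsilon\theta\big((1-t)\rho(z)-t/2\big).\]
Both terms are at most zero. The first is negative if $w\in\Omega$, and the second is negative if $w\in\partial\Omega$.
\end{proof}

\begin{thm}\label{thm:spc}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain with $C^2$ boundary in a Stein manifold. The inclusion $\Oc(\Omega)\to C^\infty(\Omega)$ is an $E$-equivalence for every homology theory $E$.
\end{thm}

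\begin{proof}
We first reduce to domains in $\C^n$. Embed the Stein manifold $Z$ in $\C^n$, and choose a holomorphic subbundle $N\subset Z\times\C^n$ complementary to the tangent bundle. The map $(y,\xi)\mapsto y+\xi$ is biholomorphic near the zero section of $N$.

Let $\psi$ be a defining function for $\Omega$ which is strictly plurisubharmonic near $\overline\Omega$. For small $\delta$, the set $\{\psi(y)+|\xi|^2/\delta<0\}\subset N$ is identified with a bounded strictly pseudoconvex domain in $\C^n$. Scaling $\xi$ shows that its algebras of holomorphic and smooth functions are smoothly homotopy equivalent to those of $\Omega$, compatibly with the inclusions.

So let $\Omega\subset\C^n$. We apply Proposition \ref{prop:criterion} with $X=U=\Omega$, $r=\id$, $M=0$ and $A=\Oc(\Omega)$. For $K$ we take the complement of a smooth collar.

The map $\Phi_1=w-\epsilon v(w)$ is independent of $z$ and sends $\overline\Omega$ into $\Omega$. It is homotopic to the identity of $\Omega$ through $w-t\epsilon v(w)$. Let $c$ be a smooth map on $\overline\Omega$, so close to $\Phi_1$ that the segments between them stay in a compact subset of $\Omega$.

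\smallskip
\emph{Condition (a).} Put $\rho_-=\max(-\rho,0)$. For $w\in V$ and $z\in\Omega$, \eqref{eqn:support} gives
\[\re\big(\rho_-(w)+H(w,z)\big)\ge-\rho(z)>0.\]
So $x=\rho_-/(\rho_-+H)$, extended by zero, lies in $A\otimes\cI(\Omega)$. By a finite partition of unity, it suffices to check that $1-x\in(g)$ locally in $w$ and near $\infty$.

On $V$ we have $1-x=H/(\rho_-+H)$, and Lemma \ref{lem:support} applies. For large $|w|$ we have $|x_0|<1/2$, so $1-x_0\in(g)$ is invertible there.

Finally let $w^0\notin\overline\Omega$. Some pseudoconvex neighbourhood of $\overline\Omega$ avoids $w^0$. By Cartan's Theorem B there are bounded $b_j\in\Oc(\Omega)$ with $\sum_j(z_j-w^0_j)b_j=1$. Then $\sum_j(z_j-w_j)b_j$ is invertible for $w$ near $w^0$.

\smallskip
\emph{Condition (b).} By Lemma \ref{lem:Phi}, the map $f\mapsto f\circ\Phi_t$ is a smooth homotopy of homomorphisms $\gamma_t:A\to A\otimes\cB(\Omega)$. The segments from $\Phi_1$ to $c$ give a smooth homotopy from $\gamma_1$ to $\alpha_1$. Hence $\gamma_0\cdot\beta=\alpha_1\cdot\beta$.

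Let $\Delta_j$ be the operators of Lemma \ref{lem:hefer}. Then
\[\alpha_0(f)-\gamma_0(f)=\sum_j\big(z_j-w_j+\epsilon Hv_j\big)\,(\Delta_jf)(z,\Phi_0(w,z)).\]
The first factors are fixed elements of $(g)$. The second factors are bounded linear maps $A\to A\otimes\cB(\Omega)$. Lemma \ref{lem:congruent} gives $\alpha_0\cdot\beta=\gamma_0\cdot\beta$, which proves (b).
\end{proof}

\section{Entire cyclic cohomology and a counterexample}

\begin{cor}\label{cor:entire}
Let $X$ be a smooth affine variety and let $A$ be $\C[X]$ or $\Oc(X)$. Alternatively, let $X$ be a domain as in Theorem \ref{thm:spc} and let $A=\Oc(X)$. Then $A\to C^\infty(X)$ is invertible in $kk^{\cL}$. The natural map $HP^i(A)\to HE^i(A)$ is an isomorphism, and
\[HE^i(A)\cong\bigoplus_{k\ge0}H_{i+2k}(X;\C),\qquad i=0,1.\]
\end{cor}

\begin{proof}
The first statement is the case $E=kk^{\cL}$ of the two theorems. Taking $E=HA$ and $E=HP$, we may replace $A$ by $C^\infty(K)$ in the others. For smooth functions on a closed manifold, $HP^*\to HE^*$ is an isomorphism \cite{Pu1,Me}, and $HP^*$ is naturally de Rham homology \cite[Part II]{Co1}. Up to smooth homotopy $K$ is a retract of its double, so the same holds for $K$.
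\end{proof}

\begin{rem}
For any algebra $R$, the functor $E(-\otimes R)$ is again a homology theory. So both theorems hold with arbitrary coefficients.
\end{rem}

\begin{rem}
Every Stein manifold is exhausted by domains as in Theorem \ref{thm:spc}, and every Stein compact set has a basis of neighbourhoods of this kind. The resulting systems of holomorphic and smooth function algebras are therefore $E$-equivalent level by level. The next proposition shows that one cannot always pass to the inverse limit.
\end{rem}

\begin{prop}\label{prop:counter}
For $X=\C\setminus\mathbb N$, the inclusion $\Oc(X)\to C^\infty(X)$ is not an $HP$-equivalence.
\end{prop}

\begin{proof}
Choose smooth maps $u_k:X\to S^1$ such that $u_k$ winds once around $k$ and equals $1$ outside the strip $|\re z-k|<1/2$. The strips are locally finite. So $(a_k)\mapsto\sum_ka_k\operatorname{ch}(u_k)$ is a bounded linear map from $\C^{\mathbb N}$ to the odd periodic cycles of $C^\infty(X)$.

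Suppose that the inclusion has a homotopy inverse on periodic complexes. Apply it to these cycles, and then send the component of degree one to the holomorphic $1$-form that it defines. The periods around the punctures are cyclic cocycles, so they are unchanged. Up to a nonzero constant we obtain a bounded, hence continuous, linear right inverse of the residue map from holomorphic $1$-forms to $\C^{\mathbb N}$.

The space of holomorphic $1$-forms has a continuous norm. Any continuous linear map from $\C^{\mathbb N}$ to such a space has finite rank, which is a contradiction.
\end{proof}

\section{Appendix: A linear Hefer decomposition}

The following lemma is close to results of \cite{MK}. We include a proof for completeness.

\begin{lem}\label{lem:hefer}
Let $\Omega\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. There are continuous linear maps $\Delta_j:\Oc(\Omega)\to\Oc(\Omega\times\Omega)$ such that
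\[f(z)-f(z')=\sum_j(z_j-z'_j)(\Delta_jf)(z,z').\]
\end{lem}

\begin{proof}
Fix a ball $Q\Subset\Omega$. Restriction from the Bergman space of $\Omega$ to $L^2(Q)$ is a compact injective contraction. So the Bergman space has an orthonormal basis $(e_k)$ which is orthogonal in $L^2(Q)$. Write $\|e_k\|_{L^2(Q)}=e^{-\lambda_k}$, with $0\le\lambda_1\le\lambda_2\le\cdots$.

Truncating Taylor series on a slightly larger ball gives $\lambda_k\ge ak^{1/n}-C$ for some $a>0$. Hence $\sum_ke^{-\eta\lambda_k}<\infty$ for all $\eta>0$. By the two constants theorem, each compact set $L\subset\Omega$ admits $\eta>0$ and $C$ with
\begin{equation}\label{eqn:basis}
\sup_L|e_k|\le Ce^{-\eta\lambda_k}.
\end{equation}

Put $a_k(f)=e^{2\lambda_k}\langle f,e_k\rangle_{L^2(Q)}$. We claim that each $\epsilon\in(0,1)$ admits a compact set $L\subset\Omega$ and a constant $C$ with
\begin{equation}\label{eqn:coeff}
|a_k(f)|\le Ce^{\epsilon\lambda_k}\sup_L|f|\qquad(f\in\Oc(\Omega)).
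\end{equation}
Let $\psi$ be a plurisubharmonic defining function with $\psi\le-2$ on $Q$. Let $\chi\in C_c^\infty(\Omega)$ be $1$ on $\{\psi\le-\epsilon\}$, and let $L$ be its support. For $\lambda\ge0$, H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a solution of $\bar\partial u=f\bar\partial\chi$ with
\[\int_\Omega|u|^2e^{-2\lambda\psi}\le Ce^{2\epsilon\lambda}\sup_L|f|^2,\]
where $C$ is independent of $\lambda$ and $f$. Consequently
\[\|\chi f-u\|_{L^2(\Omega)}\le Ce^{\epsilon\lambda}\sup_L|f|,\qquad\|u\|_{L^2(Q)}\le Ce^{-\lambda}\sup_L|f|.\]
On $Q$ we have $f=(\chi f-u)+u$, and $\chi f-u$ lies in the Bergman space. Taking $\lambda=\lambda_k$ proves \eqref{eqn:coeff}. Letting $\lambda\to\infty$ shows that $f=\sum_ka_k(f)e_k$ in $L^2(Q)$. By \eqref{eqn:basis} and \eqref{eqn:coeff}, this expansion also holds in $\Oc(\Omega)$.

We now divide the basis vectors. Let $\gamma>1$, and let $F$ be holomorphic and $\phi$ plurisubharmonic on $\Omega\times\Omega$. Skoda's theorem \cite[Th\'eor\`eme 1]{Sk} gives holomorphic functions $h_j$ with $F=\sum_j(z_j-z'_j)h_j$ and
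\[\int\frac{|h|^2e^{-\phi}}{|z-z'|^{2\gamma(n-1)}}\le\frac{\gamma}{\gamma-1}\int\frac{|F|^2e^{-\phi}}{|z-z'|^{2\gamma(n-1)+2}},\]
whenever the right hand side is finite.

Choose $\gamma$ with $2\gamma(n-1)<2n-1$, and let $\delta$ be the distance to $\partial\Omega$. Apply the theorem to
\[F_k=e_k(z)-e_k(z'),\qquad\phi=\log|F_k|-(n+1)\log\big(\delta(z)\delta(z')\big),\]
taking $h=0$ if $F_k=0$. The Cauchy estimates give
\[|F_k|\le C|z-z'|\big(\delta(z)\delta(z')\big)^{-n-1}.\]
So the right hand side of Skoda's inequality is bounded independently of $k$.

Let $h_{k,j}$ be the resulting functions. For a compact set $L$ with a compact neighbourhood $L'\subset\Omega$, the mean value inequality and \eqref{eqn:basis} give
\[\sup_{L\times L}|h_{k,j}|^2\le C\sup_{L'\times L'}|F_k|\le C'e^{-\eta\lambda_k}.\]
By \eqref{eqn:coeff}, the series $\Delta_jf=\sum_ka_k(f)h_{k,j}$ converges and defines the required operators.
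\end{proof}

\end{document}
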